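\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\NA}{\mathscr B}
\newcommand{\ghost}{\mathscr G}
\newcommand{\lstr}{\mathfrak L}
\newcommand{\cyc}{\mathfrak C}
\newcommand{\eny}{\mathfrak E}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\ot}{\otimes}
\newcommand{\Jt}{\widetilde J}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ydG}{{}^{\ku\Gamma}_{\ku\Gamma}\mathcal{YD}}
\newcommand{\ydH}{{}^{H}_{H}\mathcal{YD}}
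\newcommand{\vx}[1]{\overset{#1}{\circ}}
\newcommand{\bx}[1]{\overset{#1}{\bullet}}
\newcommand{\ed}[1]{\overset{#1}{\rule[0.55ex]{1.7em}{0.4pt}}}
\renewcommand{\arraystretch}{1.45}

\begin{document}

\title[Blocks and points in odd characteristic]
{Nichols algebras of blocks and points in odd characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Heckenberger found several families of
finite-dimensional Nichols algebras over abelian groups, not of diagonal type,
in characteristic $p>2$. We give a short proof of their theorem, dimensions
included. A block that interacts weakly with the other summands is removed by
one argument, common to all the families. The Jordan plane, the super Jordan
plane and the two examples with mild interaction are obtained by reduction
modulo $p$ from complex braidings of diagonal type.
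\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\ku$ be an algebraically closed field of characteristic $p>2$. A basic
step in classifying the finite-dimensional pointed Hopf algebras over $\ku$ is
to find the finite-dimensional Nichols algebras over abelian groups. In
characteristic $0$ these are of diagonal type and are listed in \cite{H}. Over
$\ku$ there are others, starting with the Jordan plane of dimension $p^2$
\cite{CLW}. Many more were found by Andruskiewitsch, Angiono and Heckenberger
\cite{AAH2}, building on their memoir \cite{AAH1} in characteristic $0$.

The proof in \cite{AAH2} is the only one we know; recent work such as
\cite{ABDFMP} relies on it. It goes through the families one at a time, using
explicit coactions and commutation relations that are largely carried over from
\cite{AAH1}. Here these computations are replaced by two observations.

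\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item When the interaction is weak, the eigenvector $x_1$ of a block acts by
zero on the generators of the algebra of coinvariants. So the coaction matters
only modulo $x_1$, where it is just the grading by the group. This works alike
for Jordan, super Jordan and pale blocks, and it can be iterated.

\smallbreak
\item A unipotent $2\times2$ Jordan matrix over $\ku$ is the reduction of a
complex matrix with eigenvalues $e^{\pm2\pi i/p}$. Hence the braidings of the
Jordan and super Jordan planes are reductions of those of quantum planes, and
the two braidings with mild interaction are reductions of braidings of type
$\mathfrak{sl}(2\vert2)$. The dimension of a Nichols algebra cannot grow under
reduction.
\end{itemize}

The passage to coinvariants, the elements $y_n$ and $z_n$ below with their
derivatives, and the diagonal braidings that result all appear in
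\cite{AAH1,AAH2}. Reduction modulo $p$ was applied to Nichols algebras by
Heckenberger, Meir and Vendramin \cite{HMV}, in order to show that certain
algebras in characteristic $0$ are infinite-dimensional; we use it in the
opposite direction. That the Jordan plane is a limit of quantum planes is an
older idea, see \cite{AKS}.

Beyond the basic theory we quote only the splitting theorem of \cite{HS1} and
the dimensions of some Nichols algebras of diagonal type. Both are also used in
\cite{AAH2}. No result of \cite{AAH1,AAH2,CLW} is assumed. We do not discuss
the defining relations, which \cite{AAH2} provides in addition to its main
theorem.

\subsection{The main result}\label{subsec:main}
We first describe the braided vector spaces. On a vector space with basis
$x_1,x_2$, let $J_a$, for $a\in\ku$, be the operator
\[
J_ax_1=x_1,\qquad J_ax_2=x_2+ax_1,
\]
and let $J=J_1$. A \emph{block} of type
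$(\epsilon,\lambda)\in\{\pm1\}\times\{0,1\}$ is such a space with the braiding
$c(x\ot y)=g\cdot y\ot x$, where
\begin{equation}\label{eq:block}
g\cdot x_1=\epsilon x_1,\qquad g\cdot x_2=\epsilon x_2+\lambda x_1 .
\end{equation}
It is \emph{Jordan} if $(\epsilon,\lambda)=(1,1)$, \emph{super Jordan} if
$(\epsilon,\lambda)=(-1,1)$, and \emph{pale} if $\lambda=0$. We attach to it
the number
\[
N=\begin{cases}p,&\epsilon=1,\\ 2p,&(\epsilon,\lambda)=(-1,1),\\
2,&(\epsilon,\lambda)=(-1,0).\end{cases}
\]
The \emph{ghost} $\ghost(a)$ of $a\in\ku$ is defined as follows. If $\lambda=1$
and $a\in\Fp$, it is the integer in $\{0,1,\dots,p-1\}$ congruent to $-2a$ when
$\epsilon=1$, and the integer in $\{0,2,\dots,2p-2\}$ congruent to $2a$ when
$\epsilon=-1$; it is called \emph{discrete} if moreover $a\neq0$. In all other
cases, $\ghost(0)=0$ and $\ghost(a)=N-1$ for $a\ne0$.

Let $\Gamma=\Z^\theta$ with basis $g_1,\dots,g_\theta$, and let
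$q_{ij}\in\ku^\times$. We consider
\begin{equation}\label{eq:V}
V=V_1\oplus\dots\oplus V_t\oplus V_{t+1}\oplus\dots\oplus V_\theta\in\ydG,
\end{equation}
with $V_i$ homogeneous of degree $g_i$, subject to the following conditions.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item For $j>t$, $V_j$ is a \emph{point}: it has dimension $1$, and each $g_i$
acts on it by $q_{ij}$. Its \emph{label} is $q_{jj}$.
\item For $h\le t$, $V_h$ is a block of type $(\epsilon_h,\lambda_h)$, with
$q_{hh}=\epsilon_h$ and number $N_h$. The element $g_h$ acts on it by
\eqref{eq:block}, and $g_i$ acts by $q_{ih}J_{a_{ih}}$ for $i\ne h$.
\item For distinct $h,i\le t$, we have $q_{hi}q_{ih}=1$ and $a_{ih}=0$.
\end{itemize}
The \emph{interaction} of the block $h$ with the point $j$ is $q_{hj}q_{jh}$.
It is \emph{weak} if it equals $1$ and \emph{mild} if it equals $-1$. We write
$\ghost_{jh}=\ghost(a_{jh})$, and $a=a_{21}$, $\ghost=\ghost_{21}$ when
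$\theta=2$. In the Tables, $\omega$ is a primitive third root of unity.

\begin{theorem}[{\cite[Theorem 1.1]{AAH2}}]\label{thm:main}
Let $V$ be as in \eqref{eq:V}. Then $\dim\NA(V)<\infty$ in each of the
following cases.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $V$ consists of a block and a point, as in the upper part of
Table~\ref{tab:one}.
\item $V$ consists of a Jordan block and several points, as in
Table~\ref{tab:several}.
\item $V$ consists of $t\ge2$ Jordan or super Jordan blocks and one point of
label $\pm1$, with weak interactions and discrete ghosts.
\item $V$ consists of a pale block and a point, as in the lower part of
Table~\ref{tab:one}.
\end{enumerate}
The dimension is given by the Tables, and by \eqref{eq:poseidon} in case
{\rm(c)}. Each family yields finite-dimensional pointed Hopf algebras by
bosonization with finite abelian groups.
\end{theorem}

\begin{table}[ht]
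\caption{A block and a point}\label{tab:one}
{\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$V$&$(\epsilon,\lambda)$&$q_{12}q_{21}$&$q_{22}$&condition&$\dim\NA(V)$\\ \hline
$\lstr(1,\ghost)$&$(1,1)$&$1$&$1$&$\ghost$ discrete&$p^{\ghost+3}$\\
$\lstr(-1,\ghost)$&$(1,1)$&$1$&$-1$&$\ghost$ discrete&$2^{\ghost+1}p^2$\\
$\lstr(\omega,1)$&$(1,1)$&$1$&$\omega$&$\ghost=1$&$3^3p^2$\\
$\lstr_-(1,\ghost)$&$(-1,1)$&$1$&$1$&$\ghost$ discrete&
 $2^{\ghost/2+2}p^{\ghost/2+3}$\\
$\lstr_-(-1,\ghost)$&$(-1,1)$&$1$&$-1$&$\ghost$ discrete&
 $2^{\ghost/2+3}p^{\ghost/2+2}$\\
$\cyc_1$&$(-1,1)$&$-1$&$-1$&$a=1$&$2^6p^2$\\ \hline
$\eny_p(q_{12})$&$(1,0)$&$1$&$-1$&$a=1$&$2^pp^2$\\
$\eny_\pm(q_{12})$&$(-1,0)$&$1$&$\pm1$&$a=1$&$2^3p$\\
$\eny_\star(q_{12})$&$(-1,0)$&$-1$&$-1$&$a=1$&$2^6p^2$\\ \hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{A Jordan block and $\theta-1\ge2$ points. All interactions are weak.
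The black point has ghost $\ghost$ and the others have ghost $0$. The scalar
$r$ is a root of unity of order $M\ge3$. For $V^\flat$ see
\S\ref{subsec:setting}.}\label{tab:several}
{\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$V$&diagram of the points&$\ghost$&$V^\flat$&$\dim\NA(V)$\\ \hline
$\lstr(A_{\theta-1})$&$\bx{-1}\ed{-1}\vx{-1}\cdots\vx{-1}\ed{-1}\vx{-1}$
 &$1$&$D_\theta$&$2^{\theta(\theta-1)}p^2$\\
$\lstr(A_2,2)$&$\bx{-1}\ed{-1}\vx{-1}$&$2$&$D_4$&$2^{12}p^2$\\
$\lstr(A(1\vert0)_1;r)$&$\bx{-1}\ed{r^{-1}}\vx{r}$
 &$1$&$\mathfrak{sl}(2\vert2)$&$2^4M^2p^2$\\
$\lstr(A(1\vert0)_2;\omega)$&$\bx{-1}\ed{\omega}\vx{-1}$
 &$1$&$\mathfrak g(2,3)$&$2^73^4p^2$\\
$\lstr(A(1\vert0)_3;\omega)$&$\bx{\omega}\ed{\omega^2}\vx{-1}$
 &$1$&$\mathfrak g(2,3)$&$2^73^4p^2$\\
$\lstr(A(2\vert0)_1;\omega)$
 &$\bx{-1}\ed{\omega}\vx{\omega^2}\ed{\omega}\vx{\omega^2}$
 &$1$&$\mathfrak g(3,3)$&$2^83^9p^2$\\
$\lstr(D(2\vert1);\omega)$
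 &$\bx{-1}\ed{\omega}\vx{\omega^2}\ed{\omega^2}\vx{\omega}$
 &$1$&$\mathfrak g(3,3)$&$2^83^9p^2$\\ \hline
\end{tabular}}
\end{table}

The space $\cyc_1$ is defined by $a=1$, as in \cite[\S4.4]{AAH2}. Our exponent
$\theta(\theta-1)$ for $\lstr(A_{\theta-1})$ agrees with
\cite[\S5.2.7]{AAH2}; Table 2 of that paper shows $(\theta-1)(\theta-2)$
instead.

\subsection{Contents of the paper}
Section \ref{sec:prelim} collects the tools and Section \ref{sec:blocks} treats
a single block. Section \ref{sec:weak} settles all cases with weak interaction.
The two remaining ones, $\cyc_1$ and $\eny_\star$, are the subject of Section
\ref{sec:mild}, and the Hopf algebras are constructed in Section
\ref{sec:real}. The lower bound in Proposition \ref{prop:block} and all of
\S\ref{subsec:exact} are needed only for the exact dimensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nichols algebras}
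Our general reference is \cite{HS2}. For $\Gamma$ abelian, $\ydG$ is the
category of $\Gamma$-graded $\Gamma$-modules, with braiding
$c(x\ot y)=g\cdot y\ot x$ for $x$ of degree $g$. The component $\NA^n(V)$ is
the quotient of $V^{\ot n}$ by the kernel of the quantum symmetrizer
$\Omega_n$, which is a sum of products of the operators $\id\ot c\ot\id$. So
the algebra $\NA(V)$ depends only on the braiding.

A homogeneous basis $(v_i)$ of $V\in\ydG$, with $v_i$ of degree $\gamma_i$,
defines operators $\partial_i$ on $\NA(V)$ by
\[
\partial_i(1)=0,\qquad \partial_i(v_j)=\delta_{ij},\qquad
\partial_i(yy')=\partial_i(y)(\gamma_i\cdot y')+y\,\partial_i(y').
\]
An element of $\NA^n(V)$, $n\geq1$, killed by all the $\partial_i$ is zero. For
$x\in V$ of degree $g$ we have $\ad x(y)=xy-(g\cdot y)x$, hence
\begin{equation}\label{eq:leibniz}
\ad x(yy')=\ad x(y)\,y'+(g\cdot y)\ad x(y').
\end{equation}

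Let $V=U\oplus W$ in $\ydG$ be finite-dimensional, let
$H=\NA(U)\#\ku\Gamma$, and let $\pi\colon\NA(V)\#\ku\Gamma\to H$ be the
projection. The \emph{splitting theorem} \cite[Proposition 8.6]{HS1} says that
$Z=\ad\NA(U)(W)$ belongs to $\ydH$, with the adjoint action and the coaction
$\delta=(\pi\ot\id)\Delta$, and that the algebra of right coinvariants of $\pi$
is $\NA(Z)$. In particular,
\begin{equation}\label{eq:split}
\dim\NA(V)=\dim\NA(U)\,\dim\NA(Z).
\end{equation}
Since $Z$ consists of coinvariants, it is killed by the $\partial_i$ attached
to a basis of $U$. For $x\in U$ of degree $g$ and $z\in Z$, the
Yetter-Drinfeld compatibility reads
\begin{multline}\label{eq:yd}
\delta(\ad x(z))=xz_{(-1)}\ot z_{(0)}+gz_{(-1)}\ot\ad x(z_{(0)})\\
-gz_{(-1)}g^{-1}x\ot g\cdot z_{(0)}.
\end{multline}

\subsection{Diagonal type}\label{subsec:diag}
The Dynkin diagram of a diagonal braiding $(q_{ij})$ has vertices labelled
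$q_{ii}$, and an edge labelled $q_{ij}q_{ji}$ between $i\ne j$ unless this
scalar is $1$. It determines the dimension of the Nichols algebra. If there are
no edges, the dimension is a product over the vertices: a label $q\ne1$
contributes $\ord q$, and over $\ku$ the label $1$ contributes $p$.

We need the following connected diagrams, where $\ord\omega=3$ and
$\ord r=M\ge3$. See \cite{H} and \cite{AA}, in particular
\cite[\S\S5.1, 8.3, 8.4]{AA}.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item Type $A_2$, dimension $3^3$: the diagram
$\vx{\omega}\ed{\omega^2}\vx{\omega}$.
\item Type $D_n$, $n\ge3$, dimension $2^{n(n-1)}$: all vertices and edges are
labelled $-1$. Here $D_3=A_3$.
\item Type $\mathfrak{sl}(2\vert2)$, dimension $2^4M^2$: the diagrams
\[
\vx{-1}\ed{r^{-1}}\vx{r}\ed{r^{-1}}\vx{-1},\qquad
\vx{-1}\ed{r}\vx{-1}\ed{r^{-1}}\vx{-1},\qquad
\vx{r^{-1}}\ed{r}\vx{-1}\ed{r^{-1}}\vx{r}.
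\]
\item Type $\mathfrak g(2,3)$, dimension $2^73^4$: the diagram
$\vx{-1}\ed{\omega}\vx{-1}\ed{\omega}\vx{-1}$, and the triangle with vertices
$\omega,\omega,-1$ and all edges $\omega^2$.
\item Type $\mathfrak g(3,3)$, dimension $2^83^9$: the star with centre
$\omega^2$, two leaves $-1$ attached by edges $\omega$, and a third leaf
$s\in\{\omega,\omega^2\}$ attached by an edge $s^{-1}$.
\end{itemize}

These dimensions are stated over $\C$, but they also hold over $\ku$ whenever
the labels exist there. Indeed, identify the finite group generated by the
labels with a subgroup of $\C^\times$. In the formulas for the Cartan matrices
and the reflected diagrams, the characteristic matters only at vertices
labelled $1$ \cite[\S3]{HW}. No reflected diagram has such a vertex, because
the complex Nichols algebra is finite-dimensional. So the same finite root
system occurs over both fields, and in both cases the dimension is the product
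of the orders of the labels of the positive roots
\cite[Chapters 14 and 15]{HS2}.

\subsection{Reduction modulo $p$}\label{subsec:reduction}
Let $A\subset\C$ be a subring and $\varphi\colon A\to\ku$ a ring homomorphism.
A complex braided vector space $\widetilde V$ is a \emph{lift} of $V$ if, in
suitable bases, the matrix of its braiding has entries in $A$ and is mapped by
$\varphi$ to that of $V$.

\begin{lemma}[cf.\ {\cite[\S3]{HMV}}]\label{lem:lift}
If $\widetilde V$ is a lift of $V$, then
$\dim_\ku\NA(V)\le\dim_\C\NA(\widetilde V)$.
\end{lemma}

\begin{proof}
The dimension in degree $n$ is the rank of $\Omega_n$. The matrix of $\Omega_n$
for $V$ is the image under $\varphi$ of the one for $\widetilde V$, and a minor
with non-zero image is non-zero.
\end{proof}

Let $\zeta=e^{2\pi i/p}$. The $p$-th cyclotomic polynomial takes the value $p$
at $1$, so there is a homomorphism $\Z[\zeta]\to\ku$ with $\zeta\mapsto1$. It
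maps
\[
\Jt=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix}\in SL_2(\Z[\zeta])
\qquad\text{to}\qquad J=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
As $p>2$, the matrix $\Jt$ is diagonalizable over $\C$. We fix eigenvectors
$e_\pm$ with $\Jt e_\pm=\zeta^{\pm1}e_\pm$.

\section{Blocks}\label{sec:blocks}

Let $U$ be a block of type $(\epsilon,\lambda)$. For $a\in\ku$ define an
operator on $\NA(U)$ by
\[
\Phi_a(y)=x_2y-(g\cdot y)(x_2+ax_1)=\ad x_2(y)-a(g\cdot y)x_1 .
\]
Put $u=x_2x_1+x_1x_2$, and define $y_n\in\NA^n(U)$ and scalars $\nu_n$,
$\mu_n(a)$ by
\[
\begin{array}{l|ccc}
&y_n&\nu_n&\mu_n(a)\\ \hline
\epsilon=1&x_1^n&n&-a-n\lambda/2\\
\epsilon=-1,\ n=2k&u^k&k\lambda&k\lambda-a\\
\epsilon=-1,\ n=2k+1&x_1u^k&1&1
\end{array}
\]
Observe that $N$ is the least $n\ge1$ with $\nu_n=0$, and that $\ghost(a)$ is
the least $n\ge0$ such that $\mu_n(a)=0$ or $n=N-1$.

\begin{lemma}\label{lem:y}
We have $\partial_1(y_{n+1})=\nu_{n+1}y_n$, $\partial_2(y_n)=0$,
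\[
\ad x_1(y_n)=0,\qquad \Phi_a(y_n)=\mu_n(a)\,y_{n+1}.
\]
Consequently $\Phi_a^n(1)\in\ku y_n$, and $\Phi_a^n(1)\ne0$ if and only if
$n\le\ghost(a)$.
\end{lemma}

\begin{proof}
Let $\epsilon=1$. The first three formulas are clear. We have
$\ad x_2(x_1)=-\frac\lambda2x_1^2$, since $\partial_1$ sends both sides to
$-\lambda x_1$ and $\partial_2$ kills both. By \eqref{eq:leibniz},
$\ad x_2(x_1^n)=-\frac{n\lambda}2x_1^{n+1}$, which gives the fourth formula.

Let $\epsilon=-1$. Then $x_1^2=0$, so $x_1u=ux_1$ and $g\cdot u=u$. Also
$\partial_1(u)=\lambda x_1$ and $\partial_2(u)=0$. This gives the first three
formulas. Next, $\ad x_2(x_1)=u$ by definition, and $\ad x_2(u)=\lambda x_1u$,
since $\partial_1$ sends both sides to $\lambda u$ and $\partial_2$ kills both.
By \eqref{eq:leibniz}, $\ad x_2(u^k)=k\lambda x_1u^k$ and
$\ad x_2(x_1u^k)=u^{k+1}$, which gives the fourth formula.

By the first two formulas, $y_n\ne0$ if and only if $n<N$. The last claim
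follows, since $\Phi_a^n(1)=\mu_0(a)\cdots\mu_{n-1}(a)\,y_n$.
\end{proof}

\begin{prop}\label{prop:block}
$\dim\NA(U)=N^2$.
\end{prop}

\begin{proof}
A pale block is of diagonal type, with two vertices labelled $\epsilon$ and no
edge, so the claim holds. Let $\lambda=1$. Then $g$ acts by
$\epsilon J^{\epsilon}$, and replacing $J$ by $\Jt$ gives a lift of $U$. In the
basis $e_\pm$ the lift is of diagonal type. Its two labels
$\epsilon\zeta^{\pm1}$ have order $N$, and there is no edge because their
product is $1$. Thus $\dim\NA(U)\le N^2$ by Lemma \ref{lem:lift}.

For the lower bound choose $a\notin\Fp$, so that $\ghost(a)=N-1$. As $J_a$
commutes with $g$, it extends to an automorphism $\sigma$ of the Hopf algebra
$\NA(U)\#\ku\langle g\rangle$ that fixes $g$. This Hopf algebra acts on itself
by $b\triangleright y=b_{(1)}\,y\,\mathcal S(\sigma(b_{(2)}))$, and $x_2$ acts
on $\NA(U)$ as $\Phi_a$. Since $\Phi_a^{N-1}(1)\ne0$, we get $x_2^{N-1}\ne0$.
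Now $\partial_1^n(x_2^my_n)=\nu_1\cdots\nu_n\,x_2^m$, while
$\partial_1^n(x_2^my_k)=0$ for $k<n$. Hence the elements $x_2^my_n$ with
$0\le m,n<N$ are linearly independent.
\end{proof}

\section{Weak interaction}\label{sec:weak}

\subsection{The setting and the statement}\label{subsec:setting}
Let $V$ be as in \eqref{eq:V}, with all interactions weak. We associate to it a
Dynkin diagram $V^\flat$. The vertices are the pairs $(j,\bn)$, where $j$ is a
point and $\bn=(n_1,\dots,n_t)$ satisfies $0\le n_h\le\ghost_{jh}$. The vertex
$(j,\bn)$ has label $q_{jj}\prod_h\epsilon_h^{n_h}$. The edge between distinct
vertices $(i,\bm)$ and $(j,\bn)$ has label $q_{ij}q_{ji}$, which means
$q_{jj}^2$ when $i=j$; as usual, edges labelled $1$ are omitted.

\begin{theorem}\label{thm:weak}
$\dim\NA(V)=N_1^2\cdots N_t^2\,\dim\NA(V^\flat)$.
\end{theorem}

\subsection{Removing a block}
Let $U\in\ydG$ be one of the blocks, let $g$ be its degree, and let
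$L=U/\ku x_1\in\ydG$. Let $W=\bigoplus_jW_j$ be finite-dimensional, where
$W_j\in\ydG$ is homogeneous of degree $\gamma_j$. Assume that there are
$q_j\in\ku^\times$ and $a_j\in\ku$ such that
\begin{equation}\label{eq:weak}
g\text{ acts on }W_j\text{ by }q_j,\qquad
\gamma_j\text{ acts on }U\text{ by }q_j^{-1}J_{a_j}.
\end{equation}

\begin{prop}\label{prop:remove}
$\dim\NA(U\oplus W)=N^2\dim\NA(W')$, where
\[
W'=\bigoplus_j\ \bigoplus_{n=0}^{\ghost(a_j)}L^{\ot n}\ot W_j\in\ydG .
\]
\end{prop}

\begin{proof}
By \eqref{eq:split} and Proposition \ref{prop:block}, it suffices to show that
$Z=\ad\NA(U)(W)$ is isomorphic to $W'$ as a braided vector space. For $v\in W$
put $z_n(v)=(\ad x_2)^n(v)$.

\smallbreak
\emph{Step 1. The element $x_1$ acts by zero on $Z$, and $Z\simeq W'$ in
$\ydG$.}

Complete $x_1,x_2$ to a basis of $U\oplus W$ by bases of the $W_j$. Let
$\partial$ be the skew derivation attached to a basis vector of $W_j$. By
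\eqref{eq:weak}, $\partial(g\cdot z)=q_j\,g\cdot\partial(z)$, and therefore
\[
\partial(\ad x(z))=x\,\partial(z)-(g\cdot\partial(z))\,J_{a_j}(x),
\qquad x\in U,\ z\in Z.
\]
The right side is $\ad x_1(\partial(z))$ for $x=x_1$, and it is
$\Phi_{a_j}(\partial(z))$ for $x=x_2$. By induction and Lemma \ref{lem:y},
\[
\partial(z_n(v))=\partial(v)\,\Phi_{a_j}^n(1),\qquad
\partial\big(\ad x_1(z_n(v))\big)=0 .
\]
Recall that $\partial_1$ and $\partial_2$ vanish on $Z$. So the second equality
shows that $\ad x_1(z_n(v))=0$, whence $Z=\bigoplus_nz_n(W)$ and $x_1$ kills
$Z$. The first equality shows that the kernel of $z_n$ is the sum of the $W_j$
with $\ghost(a_j)<n$. Finally, the iterated adjoint action
$U^{\ot n}\ot W\to Z$ is a morphism in $\ydG$, and it factors through
$L^{\ot n}\ot W$ because $x_1$ acts by zero. Thus $Z\simeq W'$.

\smallbreak
\emph{Step 2. The braidings of $Z$ in $\ydH$ and in $\ydG$ coincide.}

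The ideal $I=Hx_1H$ annihilates $Z$ by Step 1. Hence it is enough to show, for
$z=z_n(v)$ with $v\in W_j$ and for $\gamma=g^n\gamma_j$, that
\[
\delta(z)\equiv\gamma\ot z\pmod{I\ot Z}.
\]
This is clear for $n=0$. If it holds for $n$, then \eqref{eq:yd} gives
\[
\delta(\ad x_2(z))\equiv
x_2\gamma\ot z+g\gamma\ot\ad x_2(z)-\gamma x_2\ot g\cdot z .
\]
Now $\gamma x_2\equiv\epsilon^nq_j^{-1}x_2\gamma$ modulo $I$, and
$g\cdot z=\epsilon^nq_jz$ by Step 1. As $\epsilon^2=1$, the first and the last
term cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $L_h=V_h/\ku x_1$ for $h\le t$. Apply Proposition \ref{prop:remove} with
$U=V_1$, the $W_j$ being the other summands of $V$. The other blocks are
unchanged, as $\ghost(0)=0$. A point $V_j$ is replaced by the points
$L_1^{\ot n}\ot V_j$ with $0\le n\le\ghost_{j1}$. For $1<h\le t$, the element
$g_h$ acts on such a point by $q_{h1}^nq_{hj}$, while its degree $g_1^ng_j$
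acts on $V_h$ by $q_{1h}^nq_{jh}J_{a_{jh}}$. So \eqref{eq:weak} holds for
$U=V_h$ with the same $a_{jh}$, and we may continue. After $t$ steps we are
left with the sum of the points
\[
L_t^{\ot n_t}\ot\dots\ot L_1^{\ot n_1}\ot V_j,\qquad 0\le n_h\le\ghost_{jh}.
\]
The point $L_h$ has label $\epsilon_h$, and $c^2=\id$ on $L_h\ot V_j$ and on
$L_h\ot L_i$, also for $i=h$. Hence the Dynkin diagram of this sum is
$V^\flat$.
\end{proof}

\subsection{The examples}
We now read off $V^\flat$ and apply \S\ref{subsec:diag}. This proves the
dimension formulas of Theorem \ref{thm:main} for every $V$ other than $\cyc_1$
and $\eny_\star$.

\smallbreak\noindent
\emph{One block and one point.} There are $\ghost+1$ vertices, labelled
$\epsilon^nq_{22}$ for $0\le n\le\ghost$. If $q_{22}=\pm1$, there are no edges.
So $\dim\NA(V^\flat)$ is $p^{\ghost+1}$ for $\lstr(1,\ghost)$,
$2^{\ghost+1}$ for $\lstr(-1,\ghost)$, $2^{\ghost/2}p^{\ghost/2+1}$ for
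$\lstr_-(1,\ghost)$, and $2^{\ghost/2+1}p^{\ghost/2}$ for
$\lstr_-(-1,\ghost)$. For $\lstr(\omega,1)$ the diagram is of type $A_2$.

\smallbreak\noindent
\emph{One block and several points.} The black vertex in Table
\ref{tab:several} is replaced by $\ghost+1$ copies, each joined to the white
neighbour as before. The copies are not joined to each other if their label is
$-1$, and they are joined by an edge $\omega^2$ if it is $\omega$. This gives
the types listed in the column $V^\flat$.

\smallbreak\noindent
\emph{Several blocks, one point.} There are no edges, since
$q_{\theta\theta}^2=1$. Let $m_\pm$ be the number of tuples $\bn$ with
$0\le n_h\le\ghost_{\theta h}$ and
$q_{\theta\theta}\prod_h\epsilon_h^{n_h}=\pm1$. Then
\begin{equation}\label{eq:poseidon}
\dim\NA(V)=N_1^2\cdots N_t^2\;p^{m_+}2^{m_-}.
\end{equation}

\noindent
\emph{A pale block and a point.} Here $\ghost=N-1$ and there are no edges. For
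$\eny_p$ we get $p$ vertices labelled $-1$, and for $\eny_\pm$ two vertices
labelled $1$ and $-1$. So $\dim\NA(V^\flat)$ is $2^p$ and $2p$, respectively.

\begin{remark}
Theorem \ref{thm:weak} does not require discrete ghosts. For instance, a Jordan
block and a point of label $1$, with weak interaction and $a\notin\Fp$, have a
Nichols algebra of dimension $p^{p+2}$.
\end{remark}

\section{Mild interaction}\label{sec:mild}

In this Section $V=U\oplus\ku x_3$ is either $\cyc_1$, for $\lambda=1$, or
$\eny_\star(q)$, for $\lambda=0$. With $q=q_{12}$, the action is
\begin{equation}\label{eq:mild}
g_1|_U=-J^{-\lambda},\quad g_2|_U=-q^{-1}J,\quad
g_1\cdot x_3=qx_3,\quad g_2\cdot x_3=-x_3 .
\end{equation}

\subsection{Finite dimension}

\begin{prop}\label{prop:upper}
$\dim\NA(V)\le2^6p^2$.
\end{prop}

\begin{proof}
Let $\tau\in\C$ be transcendental, and map $A=\Z[\zeta][\tau^{\pm1}]$ to $\ku$
by $\zeta\mapsto1$, $\tau\mapsto q$. Replacing $J$ by $\Jt$ and $q$ by $\tau$
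in \eqref{eq:mild} gives two commuting operators, hence a lift of $V$. In the
basis $e_+,x_3,e_-$ this lift is of diagonal type, with diagram
\[
\vx{-\zeta^{-\lambda}}\ \ed{-\zeta}\ \vx{-1}\ \ed{-\zeta^{-1}}\
\vx{-\zeta^{\lambda}} .
\]
For both values of $\lambda$ this is of type $\mathfrak{sl}(2\vert2)$ with
$r=-\zeta$, which has order $2p$. By Lemma \ref{lem:lift},
$\dim\NA(V)\le2^4(2p)^2$.
\end{proof}

\subsection{The exact dimension}\label{subsec:exact}
Equality follows from divisibility. We use a standard freeness argument,
cf.\ \cite{G,HS2}.

\begin{lemma}\label{lem:free}
Let $H$ be a Hopf algebra with bijective antipode and let $R$ be a
finite-dimensional connected graded Hopf algebra in $\ydH$. If $E$ is the
subalgebra generated by an $H$-submodule $Y\subset R^1$, then $\dim E$ divides
$\dim R$.
\end{lemma}

\begin{proof}
Let $\varpi\colon R\to R/RY$ be the projection and $\rho=(\varpi\ot\id)\Delta$.
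Since $Y$ is $H$-stable and consists of primitive elements,
$\rho(by)=\rho(b)(1\ot y)$ for $b\in R$ and $y\in Y$. So $\rho$ is right
$E$-linear. Choose homogeneous $b_i\in R$ whose classes form a basis of $R/RY$.
Then $R=\sum_ib_iE$, by induction on the degree. Suppose that
$\sum_ib_ie_i=0$ with $e_i\in E$ not all zero, and let $d$ be the largest
degree of a $b_i$ with $e_i\ne0$. Apply $\rho$ and take the component whose
first tensorand has degree $d$. We get
$\sum_{\deg b_i=d}\varpi(b_i)\ot e_i=0$, a contradiction. Hence $R$ is free
over $E$.
\end{proof}

\begin{prop}
$\dim\NA(V)=2^6p^2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:upper}, and as $p$ is odd, it suffices to show that
$2^6$ and $p^2$ divide $\dim\NA(V)$.

\smallbreak
\emph{Step 1. Divisibility by $2^6$.}
As in \cite[\S3.4]{AAH1}, let $F_d\subset\NA(V)$ be spanned by the monomials in
$x_1,x_2,x_3$ with at most $d$ factors $x_2$. The $F_d$ are subobjects in
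$\ydG$ and form an algebra and coalgebra filtration. The associated graded
object $R$ is a connected graded Hopf algebra in $\ydG$, generated by
$R^1=\ku x_1\oplus(U/\ku x_1)\oplus\ku x_3$. So $R$ projects onto $\NA(R^1)$.
Now $R^1$ is of type $A_3$ with all labels $-1$, whence $\dim\NA(R^1)=2^6$. The
dual of $\NA(R^1)$ is generated in degree one and is a subalgebra of $R^*$. By
Lemma \ref{lem:free}, $2^6$ divides $\dim R^*=\dim\NA(V)$.

\smallbreak
\emph{Step 2. Divisibility by $p^2$.}
For $\lambda=1$ this follows from \eqref{eq:split} and Proposition
\ref{prop:block}. For $\lambda=0$ we split off the point instead of the block.
Then $H=\NA(\ku x_3)\#\ku\Gamma$. Since $x_3^2=0$, we have $Z=U\oplus Y$, where
$Y=\ad x_3(U)$ is an $H$-submodule killed by $x_3$. By \eqref{eq:yd} and
\eqref{eq:mild},
\[
\delta(\ad x_3(x))=g_1g_2\ot\ad x_3(x)+x_3g_1\ot(\id+J)x,\qquad x\in U.
\]
As $\id+J$ is invertible, $\ad x_3$ is injective on $U$, so
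$Y\simeq\ku x_3\ot U$. As $x_3$ kills $Y$, the braiding of $Z$ restricts to
$c(y\ot y')=g_1g_2\cdot y'\ot y$ on $Y\ot Y$. By \eqref{eq:mild}, $g_1g_2$ acts
on $Y$ as $-J$. Thus $Y$ is a super Jordan block, after changing the sign of
its first basis vector. The quantum symmetrizers of $Z$ restrict to those of
$Y$, so the subalgebra of $\NA(Z)$ generated by $Y$ is $\NA(Y)$, of dimension
$4p^2$. By Lemma \ref{lem:free}, $4p^2$ divides $\dim\NA(Z)$, and therefore
$\dim\NA(V)$.
\end{proof}

\section{Realizations}\label{sec:real}

Let $V$ be as in Theorem \ref{thm:main}, and assume that all the $q_{ij}$ are
roots of unity. Every family has such members: take $q_{ij}=1$ for $i<j$. Let
$\ell$ be a common multiple of $p$ and the orders of the $q_{ij}$. Since
$J_a^p=\id$, each $g_i^\ell$ acts trivially on $V$. So $V$ is a Yetter-Drinfeld
module over the finite group $(\Z/\ell)^\theta$, with the same braiding. The
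bosonization $\NA(V)\#\ku(\Z/\ell)^\theta$ is a pointed Hopf algebra of
dimension $\ell^\theta\dim\NA(V)$. This completes the proof of Theorem
\ref{thm:main}.

\end{document}
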